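\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cap}{\mc C}
\newcommand{\Cout}{\bar{\mc C}}
\newcommand{\blin}{\beta_{\mathrm{lin}}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{On Capacity Regions of Multi-Receiver Broadcast Packet Erasure Channels with Feedback and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The broadcast packet erasure channel with $K$ receivers, ACK/NACK feedback and a Markov state known strictly causally at the transmitter is considered. The linear program that gives the capacity region for $K=2$ is extended to an outer bound for every $K$. This bound is shown to be the capacity region whenever the receivers form two physically degraded chains of arbitrary lengths. No other degradedness order guarantees this: the bound already fails for three receivers. Without memory the bound is the classical permutation bound, which is known to be tight for $K\le3$. It is shown to fail for four receivers with independent erasures. Finally, every index coding problem is reduced to a memoryless instance of the channel, and it follows that linear codes do not achieve capacity in general.
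\end{abstract}

\section{Introduction}

Feedback cannot enlarge the capacity region of a physically degraded broadcast channel \cite{ElGamal}, but it does enlarge that of the broadcast packet erasure channel (BPEC), because overheard packets create coding opportunities. For a memoryless BPEC with $K$ receivers, let $p(A)$ be the probability that at least one receiver in the set $A$ gets the packet. Every achievable rate vector satisfies the \emph{permutation bound}
\begin{align}
\sum_{k=1}^K\frac{R_{\sigma(k)}}{p(\{\sigma(1),\dots,\sigma(k)\})}\le1\qquad\text{for all permutations }\sigma. \label{eq:perm}
\end{align}
This bound is tight for $K=2$ \cite{GT}, for $K=3$, for symmetric channels, and for independent erasures under a fairness condition on the rates \cite{Wang,GGT}. Further achievable points were found in \cite{ChangWang}. In the numerical experiments of \cite{Wang}, inner and outer bounds met for almost all channels. To our knowledge, it has remained open whether \eqref{eq:perm} is tight for $K\ge4$.

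Channels with memory were studied for two receivers by Heindlmaier, Reyhanian and Saeedi Bidokhti \cite{HRS}. They placed the capacity region between two linear programs that differ in one constraint. The outer one is achievable with an additional coding operation of Kuo and Wang \cite{KuoWang} (see also \cite{WangHan}), and \cite{HS} gives the capacity region for both visible and hidden states. We know of no corresponding result for more than two receivers.

This paper asks how far the two-receiver theorem extends. We generalize the outer bound of \cite{HRS} to every $K$ and achieve it when the receivers form two degraded chains. Such a channel models two arbitrarily correlated links with memory, each shared by any number of receivers of different sensitivities. One would like to remove the condition, and we prove that this is impossible. The bound fails for three receivers with memory, and \eqref{eq:perm} fails for four receivers with independent erasures. Moreover, a solution for all $K$ would solve index coding.

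Several ingredients come from earlier work. The converse builds on the single-letterization of \cite{HRS,Dana}, to which we add fictitious receivers and submodularity, the main tool of index coding converses \cite{BKL}. The scheme lets a coded packet stand in for an undelivered one, as in the packet evolution method of \cite{Wang}. The reduction uses the covering argument of \cite{Alon,Mazumdar} and a variant of the auxiliary receivers of \cite{MCJ}. BPECs whose receivers are given side information in advance were related to index coding in \cite{PG}. No side information is given here.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:conv} contains the outer bounds and the two counterexamples, and Section~\ref{sec:ach} the coding scheme. Section~\ref{sec:disc} treats index coding and hidden states.

\section{Notation and System Model}
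\label{sec:model}

\subsection{Notation}
We write $[K]=\{1,\dots,K\}$, $A+k=A\cup\{k\}$, $W_A=(W_k)_{k\in A}$, $X^n=(X_1,\dots,X_n)$ and $x^+=\max(x,0)$. Braces around singletons are often dropped. Packets are elements of $\mathbb F_q$, $q=2^L$, and logarithms have base $q$.

\subsection{System Model}
The transmitter has independent uniform messages $W_1,\dots,W_K$, where $W_k$ consists of $nR_k$ packets for receiver $k$. In slot $t\le n$ it sends a packet $X_t$. The receivers in a random set $Z_t\subseteq[K]$ get $X_t$, and the others see an erasure.

The state $S_t$ is a stationary, irreducible, aperiodic finite Markov chain with distribution $\pi$. Given the past, the law of $(S_t,Z_t)$ depends only on $S_{t-1}$. This includes the model of \cite{HRS}, where $Z_t$ is drawn given $S_t$. Our examples fit that model after taking $(S_{t-1},S_t)$ as the state. Put
\[
p_s(A)=\Pr[Z_t\cap A\ne\emptyset\mid S_{t-1}=s].
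\]
The channel is \emph{memoryless} if there is only one state.

The history $\Phi_t=(S_0,S^t,Z^t)$ is independent of the messages, and the encoder is $X_t=f_t(W_{[K]},\Phi_{t-1})$. A code is \emph{linear} if each $f_t$ is $\mathbb F_q$-linear in the messages for every history. Receiver $k$ decodes from its packets and $\Phi_n$. The capacity region $\Cap$ is the closure of the set of rate vectors achievable with vanishing error probability.

\begin{remark}
As in \cite{HS}, the feedback is known throughout the system. Our converses hold a fortiori without this assumption. In the schemes it can be removed at a rate loss of $O(1/L)$, by multicasting $\Phi_n$ with an ordinary erasure code after the block.
\end{remark}

A channel \emph{respects} a partial order $\preceq$ on $[K]$ if $j\preceq k$ and $j\in Z_t$ imply $k\in Z_t$. The \emph{width} of the order is the largest number of pairwise incomparable receivers. By Dilworth's theorem, the width is at most two exactly when the receivers can be divided into two chains.

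\subsection{Index Coding}
An index coding instance has $N$ messages with sizes $r_k>0$ and a list of \emph{demands} $(k,I)$, $k\notin I$, at least one for each $k$. A demand is a receiver that wants message $k$ and knows all messages outside $I+k$. The broadcast rate $\beta$ is the infimum of all $b$ such that $\ell b$ noiselessly broadcast symbols of $\mathbb F_q$ serve messages of $\ell r_k$ symbols, with vanishing error as $\ell\to\infty$. Restricting to linear encoders defines $\blin$. Both quantities are homogeneous in $r$. They satisfy
\begin{align}
\beta(r)\le\beta(r')+\textstyle\sum_k(r_k-r_k')^+, \label{eq:lip}
\end{align}
since excess symbols can be sent uncoded.

\section{Main Result}
\label{sec:main}

Let $\Cout$ be the set of $R\ge0$ for which there are variables $g_s(A)$, one for each state $s$ and each $A\subseteq[K]$, such that
\begin{align}
&1=g_s(\emptyset)\ge g_s(A)\ge g_s(B)\ge g_s([K])=0,&&A\subseteq B, \label{eq:mono}\\
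&R_k\le\sum_s\pi_s\,p_s(A+k)\,\big[g_s(A)-g_s(A+k)\big],&&k\notin A. \label{eq:lp}
\end{align}

\begin{thm}\label{thm:main}
For every $K$ and every channel, $\Cap\subseteq\Cout$. Moreover, let $\preceq$ be a partial order on the receivers.
\begin{enumerate}
\item If $\preceq$ has width at most two, then $\Cap=\Cout$ for every channel that respects $\preceq$. XOR operations suffice.
\item If $\preceq$ has width at least three, then $\Cap\ne\Cout$ for some two-state channel that respects $\preceq$.
\end{enumerate}
\end{thm}

For $K=2$ the condition in part 1 always holds. With $x_s=1-g_s(1)$ and $y_s=1-g_s(2)$, the region $\Cout$ is then the outer bound of \cite{HRS}, and we recover the capacity theorem of \cite{KuoWang,HS}.

For a memoryless channel, $\Cout$ is the region \eqref{eq:perm}. Indeed, dividing \eqref{eq:lp} by $p(A+k)$ and summing along a permutation gives \eqref{eq:perm}. Conversely, for $A\ne\emptyset$ one can take $g(A)$ to be the largest sum of the last $K-|A|$ terms of \eqref{eq:perm} over permutations that begin with $A$. So part 1 also gives a new class of memoryless channels for which \eqref{eq:perm} is tight. In general, however, the three-receiver theorem of \cite{Wang,GGT} cannot be extended.

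\begin{thm}\label{thm:four}
For every $K\ge4$ there is a memoryless channel, with erasures independent across receivers, whose capacity region is strictly smaller than \eqref{eq:perm}.
\end{thm}

The last result explains the difficulty of the general problem.

\begin{thm}\label{thm:index}
Take an index coding instance with $N$ messages, $D$ demands and broadcast rate $\beta$, and let $\lambda>\max_kr_k$. For all small $\eta>0$ there are an explicit memoryless channel with $K=N+2D$ receivers and an explicit vector $w$ such that $T(\eta)=\min\{T:w/T\in\Cap\}$ satisfies
\[
\beta\le\lambda\quad\Longleftrightarrow\quad\lim_{\eta\to0}\frac{T(\eta)-1}{\eta^K}\le\lambda .
\]
Furthermore, there is a memoryless channel whose capacity region is not achieved by linear codes, for any packet length.
\end{thm}

\section{The Converse}
\label{sec:conv}

\subsection{Outer Bounds}
An \emph{observer} is a set $P$ of pairs $(s,z)$ that have positive probability as values of $(S_{t-1},Z_t)$. It is a fictitious receiver that gets $X_t$ exactly when $(S_{t-1},Z_t)\in P$. We denote its output by $Y_P^n$ and its reception probability, given $S_{t-1}=s$, by $p_s(P)$. The receivers in $A$ together form the observer $P_A=\{(s,z):z\cap A\ne\emptyset\}$. For a given code, define
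\begin{align}
\gamma_s(A,P)&=\frac1n\sum_{t=1}^nH(X_t\mid W_A,Y_P^{t-1},\Phi_{t-1},S_{t-1}=s),\nonumber\\
h(A,P)&=\sum_s\pi_s\,p_s(P)\,\gamma_s(A,P). \label{eq:h}
\end{align}
The following lemma is proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
$H(Y_P^n\mid W_A,\Phi_n)=n\,h(A,P)$.
\end{lemma}

\begin{prop}\label{prop:outer}
If $R\in\Cap$, there are numbers $\gamma_s(A,P)\in[0,1]$, nonincreasing in $A$ and in $P$, for which the function \eqref{eq:h} satisfies
\begin{align}
h(A,P)-h(A+k,P)&\ge R_k\qquad\text{if }k\notin A\text{ and }P_k\subseteq P, \label{eq:dec}\\
h(A,P)+h(B,Q)&\ge h(A\cup B,P\cup Q)+h(A\cap B,P\cap Q). \label{eq:sub}
\end{align}
\end{prop}

\begin{IEEEproof}
Monotonicity holds because conditioning reduces entropy. By Lemma~\ref{lem:chain}, the left side of \eqref{eq:dec} is $\frac1nI(W_k;Y_P^n|W_A,\Phi_n)$. This is at least $R_k-o(1)$ by Fano's inequality.

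For a fixed history, $(W_A,Y_P^n)$ is a subfamily of the variables $W_1,\dots,W_K,X_1,\dots,X_n$. Hence
\[
H(W_A,Y_P^n|\Phi_n)=n\sum_{k\in A}R_k+n\,h(A,P)
\]
is submodular in $(A,P)$. The first term is modular, so \eqref{eq:sub} follows. The numbers $\gamma_s(A,P)$ lie in a cube of fixed dimension. We may therefore pass to limits along subsequences, first in $n$ and then in $R$.
\end{IEEEproof}

Now put $g_s(A)=\gamma_s(A,P_A)$. Apply \eqref{eq:dec} with $P=P_{A+k}$ and use $\gamma_s(A,P_{A+k})\le g_s(A)$. This gives \eqref{eq:lp}. Raising $g_s(\emptyset)$ to $1$ and lowering $g_s([K])$ to $0$ preserves \eqref{eq:lp}. Thus $\Cap\subseteq\Cout$.

This derivation does not use \eqref{eq:sub}. The next two examples show that \eqref{eq:sub} can exclude further points.

\subsection{Three Receivers with Memory}
Let the states be i.i.d.\ on $\{\mathsf u,\mathsf v\}$ with $\pi_{\mathsf u}=9/10$. The following table lists $30\Pr[S_{t-1}=s,Z_t=z]$.
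\[
\begin{array}{c|ccccc}
(s,z)&(\mathsf u,\{1\})&(\mathsf u,\{2\})&(\mathsf u,\{3\})&(\mathsf v,\{1,2\})&(\mathsf v,\{1,3\})\\\hline
\text{weight}&25&1&1&3/2&3/2
\end{array}
\]
We claim that $R=(26,1,1)/30$ lies in $\Cout\setminus\Cap$.

To see that $R\in\Cout$, take
\[
g_{\mathsf u}(A)=\ind\{1\notin A\},\qquad g_{\mathsf v}(A)=\tfrac13\big(\ind\{2\notin A\}+\ind\{3\notin A\}+\ind\{A=\emptyset\}\big).
\]
Thirty times the right side of \eqref{eq:lp} equals $25+|A|+\ind\{A=\emptyset\}\ge26$ for $k=1$. It equals $1$ for $k=2,3$.

Suppose that $R\in\Cap$, and write $\hat h=30h$. Let $O$ consist of the two pairs with $s=\mathsf v$. Put $P=O\cup P_2$ and $Q=O\cup P_3$, so that $P\cap Q=O$. Let $\zeta=\gamma_{\mathsf u}(\{2,3\},P_{[3]})$. By \eqref{eq:dec}, $26\le\hat h(\{2,3\},P_{[3]})\le27\zeta+3$, and so
\begin{align}
\zeta\ge23/27. \label{eq:zeta}
\end{align}
Next, \eqref{eq:dec} gives $\hat h(2,P_2)\le\hat h(\emptyset,P_2)-1\le3/2$, that is, $2\gamma_{\mathsf u}(2,P_2)+3\gamma_{\mathsf v}(2,P_2)\le3$. By monotonicity,
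\[
\hat h(2,P)\le\gamma_{\mathsf u}(2,P_2)+3\gamma_{\mathsf v}(2,P_2)\le3-\gamma_{\mathsf u}(2,P_2)\le3-\zeta .
\]
Likewise $\hat h(3,Q)\le3-\zeta$. Monotonicity also gives $\hat h(\{2,3\},P\cup Q)\ge2\zeta$. Finally,
\[
\hat h(\emptyset,O)\stackrel{(a)}\ge\hat h(\emptyset,P_1)-25\stackrel{(b)}\ge1+\hat h(1,P_1)\stackrel{(c)}\ge1+\tfrac{25}{27}\,\hat h(1,P_{[3]})\stackrel{(d)}\ge\tfrac{77}{27}.
\]
Steps $(a)$ and $(c)$ use monotonicity and the table. Step $(b)$ is \eqref{eq:dec} for $k=1$, and $(d)$ is \eqref{eq:dec} for $k=2$ and $k=3$. Now \eqref{eq:sub} with $A=\{2\}$ and $B=\{3\}$ yields $6-2\zeta\ge2\zeta+77/27$. Hence $\zeta\le85/108$, which contradicts \eqref{eq:zeta}.

Given an order of width at least three, label three incomparable receivers $1,2,3$. Use the channel above, and let every receiver that lies above a member of $Z_t$ get the packet too. The new channel respects the order and is unchanged at receivers $1,2,3$. The vector $(R,0,\dots,0)$ is therefore not in $\Cap$. It is in $\Cout$, as the variables $g_s(A\cap[3])$ show. This proves part 2 of Theorem~\ref{thm:main}.

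\subsection{Four Receivers with Independent Erasures}
Let receivers $1,2,3,4$ receive independently with probabilities $\frac13,\frac12,\alpha,\alpha$, where $\alpha$ is small. Consider the rate vectors $r/T$ with
\[
r=(4,\ 12-12\alpha,\ 33\alpha^2,\ 33\alpha^2).
\]
Suppose that receivers $1$ and $2$ are preceded in \eqref{eq:perm} by an independent observer with reception probability $x=O(\alpha)$. Depending on their order, their two terms add up to $1/T$ times
\begin{align*}
\Gamma_{12}(x)&=\frac{3r_1}{1+2x}+\frac{3r_2}{2+x}=30-18\alpha-33x+O(\alpha^2),\\
\Gamma_{21}(x)&=\frac{2r_2}{1+x}+\frac{3r_1}{2+x}=30-24\alpha-27x+O(\alpha^2).
\end{align*}
To first order, the better order changes at $x=\alpha$. The example exploits this convex corner.

In a permutation, let $\mu$ of the receivers $3,4$ precede both $1$ and $2$. The remaining ones contribute $O(\alpha^2)$, and moving them to the end can only increase the terms of $1$ and $2$. Up to $O(\alpha^2)$, the largest sums for $\mu=0,1,2$ are therefore
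\[
\Gamma_{12}(0)=30-18\alpha,\qquad 33\alpha+\Gamma_{12}(\alpha)=30-18\alpha,\qquad \tfrac{99}2\alpha+\Gamma_{21}(2\alpha)=30-\tfrac{57}2\alpha .
\]
So $r/T$ satisfies \eqref{eq:perm} exactly when $T\ge T_0$, where $T_0=30-18\alpha+O(\alpha^2)$.

Now suppose that $r/T\in\Cap$. With one state, monotonicity and \eqref{eq:dec} give, for $k\notin A$ and every observer $P$,
\begin{align}
\gamma(A,P)\ge\gamma(A,P\cup P_k)\ge\frac{r_k/T}{p(P\cup P_k)}+\gamma(A+k,P\cup P_k). \label{eq:step}
\end{align}
Take $P=(P_1\cap P_2)\cup P_3$ and $Q=(P_1\cap P_2)\cup P_4$. Put $\omega=p(P)=p(Q)$, $\omega_+=p(P\cup Q)$ and $\omega_-=p(P\cap Q)$. Then $\omega_++\omega_-=2\omega$, and all three numbers equal $\frac16+O(\alpha)$. By \eqref{eq:dec},
\[
\gamma(3,P)\le\gamma(3,P_3)\le1-33\alpha/T,
\]
and the same bound holds for $\gamma(4,Q)$.

Once $P_1$ or $P_2$ is added to an observer, the part $P_1\cap P_2$ is absorbed. Applying \eqref{eq:step} twice, in the orders $(2,1)$ and $(1,2)$ respectively, we obtain
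\[
\gamma(\{3,4\},P\cup Q)\ge\Gamma_{21}(2\alpha-\alpha^2)/T,\qquad\gamma(\emptyset,P\cap Q)\ge\Gamma_{12}(\alpha^2)/T .
\]
Inserting these bounds in \eqref{eq:sub} with $A=\{3\}$ and $B=\{4\}$ gives
\begin{align}
T\ge33\alpha+\frac{\omega_+\Gamma_{21}(2\alpha-\alpha^2)+\omega_-\Gamma_{12}(\alpha^2)}{\omega_++\omega_-}=30-15\alpha+O(\alpha^2). \label{eq:newT}
\end{align}
The last equality holds because the two values of $\Gamma$ are $30-78\alpha$ and $30-18\alpha$ up to $O(\alpha^2)$, and their weights are $\frac12+O(\alpha)$.

For small $\alpha$, the bound \eqref{eq:newT} exceeds $T_0$, so $r/T_0\notin\Cap$. Adding independent receivers of rate zero preserves \eqref{eq:perm} and does not help the other receivers. This proves Theorem~\ref{thm:four}.

\begin{remark}
For $\alpha=0.01$ one finds $T_0\approx29.831$, whereas \eqref{eq:newT} gives $T\ge29.843$. A gap of this size is easy to miss numerically.
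\end{remark}

\section{Achievable Scheme}
\label{sec:ach}

We now prove part 1 of Theorem~\ref{thm:main}. Let the two chains be $a_1\preceq\dots\preceq a_m$ and $b_1\preceq\dots\preceq b_{m'}$. We describe the rules for the receivers $a_i$. The rules for the receivers $b_j$ are obtained by exchanging the chains.

\subsection{Queue Model}
Identify an XOR of message packets with its coefficient vector in a binary vector space $\Omega$. Let $\mc M_k$ be the span of the packets of $W_k$, and let $\mc V_k$ be the span of the packets that receiver $k$ has received so far. Define
\[
\mc A_i=\mc M_{a_1}+\dots+\mc M_{a_i}+\mc V_{a_i},\qquad \mc B_j=\mc M_{b_1}+\dots+\mc M_{b_j}+\mc V_{b_j},
\]
with $\mc A_0=\mc B_0=\{0\}$ and $\mc A_{m+1}=\mc B_{m'+1}=\Omega$. These spaces grow with time. Because the channel respects the order, they also grow with $i$ and $j$.

For each $a_i$, the transmitter keeps one vector, called a \emph{token}, per packet of $W_{a_i}$. The tokens are stored in queues numbered $0,\dots,m'+1$. Two properties are maintained:
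\begin{enumerate}
\item[(I1)] A token of $a_i$ in queue $j$ lies in $\mc A_i\cap\mc B_j$.
\item[(I2)] $\mc M_{a_i}$ is contained in the sum of $\mc A_{i-1}+\mc V_{a_i}$ and the span of the tokens of $a_i$.
\end{enumerate}
Initially the tokens are the message packets, and all are in queue $m'+1$. Growth of the spaces preserves both properties. If all tokens reach queue $0$, then they are zero by (I1). By (I2) and induction on $i$, we then have $\mc M_{a_i}\subseteq\mc A_i=\mc V_{a_i}$, so all receivers decode.

A vector may \emph{replace} a token of $a_i$ if it lies in $\mc A_i$ and substituting it for the token preserves (I2).

\begin{lemma}\label{lem:swap}
Let $x$ be a token of $a_i$ and $y$ a token of $b_j$, both in $\mc A_i\cap\mc B_j$. Then one of $x$, $y$, $x+y$ may replace both.
\end{lemma}

\begin{IEEEproof}
Let $\mc H$ be the sum of $\mc A_{i-1}+\mc V_{a_i}$ and the span of the other tokens of $a_i$. Then $\mc A_i=\mc H+\mathrm{span}(x)$. If $y$ may not replace $x$, then $y\in\mc H$, so $x+y$ may replace $x$. Symmetrically, if $x$ may not replace $y$, then $x+y$ may replace $y$. Thus if neither $x$ nor $y$ may replace both tokens, $x+y$ may.
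\end{IEEEproof}

\subsection{Coding Actions}
An \emph{action} is an upward closed subset $F$ of the grid $\{0,\dots,m\}\times\{0,\dots,m'\}$ that contains $(m,m')$ but not $(0,0)$. List the maximal points of its complement as $(i_c-1,j_c-1)$, $c=1,\dots,\bar c$, with $i_1<\dots<i_{\bar c}$ and $j_1>\dots>j_{\bar c}$. Put $i_0=j_{\bar c+1}=0$. For $1\le i\le m$ we have
\begin{align}
(i,j)\in F,\ (i-1,j)\notin F\quad\Longleftrightarrow\quad i=i_c\text{ and }j_{c+1}\le j<j_c\text{ for some }c. \label{eq:corner}
\end{align}

For each $c$, the transmitter selects up to two tokens. It takes a token of $a_{i_c}$ from the highest nonempty queue among $j_{c+1}+1,\dots,j_c$. It takes a token of $b_{j_c}$ from the highest nonempty queue among $i_{c-1}+1,\dots,i_c$. A selection is skipped if the receiver does not exist or these queues are empty.

By (I1), the selected tokens lie in $\mc A_{i_c}\cap\mc B_{j_c}$. If there are two, let $x_c$ be the vector given by Lemma~\ref{lem:swap}. If there is one, let $x_c$ be that token, and otherwise let $x_c=0$. The transmitter sends $X_t=\sum_cx_c$.

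Consider the selected token of $a_i$, $i=i_c$, and let $\tau$ be its queue. Write
\[
X_t=u+x_c+v,\qquad u=\sum_{c'<c}x_{c'}\in\mc A_{i-1},\qquad v=\sum_{c'>c}x_{c'}\in\mc B_{j_{c+1}} .
\]
After the feedback arrives, the token is updated as follows.
\begin{itemize}
\item If $a_i\in Z_t$, it becomes $v=X_t+u+x_c$ and moves to queue $j_{c+1}$.
\item If $a_i\notin Z_t$, let $j$ be the smallest index with $j_{c+1}\le j<\tau$ and $b_j\in Z_t$. If there is such an index, the token becomes $x_c+u=X_t+v$ and moves to queue $j$.
\item Otherwise the token is unchanged.
\end{itemize}
In the first two cases, the two expressions for the new token show that (I1) holds for the updated spaces. The new token is congruent to $x_c$ modulo the updated space $\mc A_{i-1}+\mc V_{a_i}$, so (I2) holds as well.

For $m=m'=1$ there are four actions. Three correspond to those of \cite{HRS}, and $F=\{(1,1)\}$ mixes two new packets as in \cite{KuoWang}.

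\subsection{Probabilistic Scheme}
Let $R\in\Cout$, with variables $g_s$, and put $A_{ij}=\{a_1,\dots,a_i,b_1,\dots,b_j\}$. In slot $t$, draw $\theta_t$ independently and uniformly from $(0,1]$ and use the action
\[
F_t=\{(i,j):g_{S_{t-1}}(A_{ij})<\theta_t\}.
\]
This is an action by \eqref{eq:mono}. Call the slot \emph{open} for $(a_i,j)$ if $(i,j)\in F_t$, $(i-1,j)\notin F_t$ and $Z_t\cap A_{ij}\ne\emptyset$. By \eqref{eq:lp}, the probability of this event is
\begin{align}
\sum_s\pi_s\,p_s(A_{ij})\big[g_s(A_{i-1,j})-g_s(A_{ij})\big]\ge R_{a_i}. \label{eq:open}
\end{align}

Open slots have the following property.
\begin{enumerate}
\item[(P)] If a slot is open for $(a_i,j)$ and queue $j+1$ of $a_i$ is nonempty, then a token of $a_i$ moves from a queue above $j$ to one of the queues $0,\dots,j$.
\end{enumerate}
Indeed, by \eqref{eq:corner} we have $i=i_c$ and $j_{c+1}\le j<j_c$, so a token with $\tau\ge j+1$ is selected. Since the channel respects the order, $Z_t\cap A_{ij}\ne\emptyset$ means that $a_i\in Z_t$ or $b_j\in Z_t$. In either case the token moves to a queue numbered at most $j$.

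\begin{prop}\label{prop:drain}
Let $\delta>0$, and give each receiver $k$ a message of $\lfloor n(R_k-2K\delta)^+\rfloor$ packets. With probability tending to one, all tokens are in queue $0$ after $n$ slots.
\end{prop}

Appendix~\ref{app:drain} derives this from (P) and \eqref{eq:open}. Fixing a good realization of $\theta^n$ gives a deterministic code. Hence $\Cout\subseteq\Cap$, which completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The scheme uses only the sets $A_{ij}$. For two chains, the capacity region is therefore given by a linear program with $O(K^2)$ variables per state.
\end{remark}

\section{Discussion}
\label{sec:disc}

\subsection{Relation to Index Coding}
We prove Theorem~\ref{thm:index} with two lemmas. The first extracts an index code from dependent random variables and is proved in Appendix~\ref{app:store}.

\begin{lemma}\label{lem:store}
Fix a list of demands on $N$ messages. Let $V$ be a finite random variable, and let $B_k$ be a random vector over $\mathbb F_q$ whose length $\ell_k$ is determined by $V$. Suppose that
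\[
0\le r_k\le\mathbb E\ell_k-H\big(B_k\mid V,(B_j)_{j\notin I+k}\big)\qquad\text{for every demand }(k,I).
\]
Then $\beta(r)\le\sum_k\mathbb E\ell_k-H(B_1,\dots,B_N|V)$. If $(B_1,\dots,B_N)$ is uniform on an affine subspace for each value of $V$, the same bound holds for $\blin(r)$.
\end{lemma}

Call an instance \emph{ordered} if each message $k$ has exactly one demand $(k,I_k)$, and $I_k\subseteq[k-1]$. Given any instance $\mc I$ and $\lambda>\max_kr_k$, we build an ordered instance $\mc I_\lambda$ with $N+2D$ messages. It contains each original message $k$, with the demand $(k,\emptyset)$. For each demand $d=(k,I)$ of $\mc I$, it also contains
\begin{itemize}
\item a message $d'$ of size $r_k$, with the demand $(d',I)$, and
\item a message $d''$ of size $\lambda-r_k$, with the demand $(d'',\{k,d'\})$.
\end{itemize}
The original messages are numbered first, then the messages $d'$, then the messages $d''$. The second lemma is proved in Appendix~\ref{app:order}.

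\begin{lemma}\label{lem:order}
If $\beta(\mc I)\le\lambda$, then $\beta(\mc I_\lambda)\le\lambda$. Conversely, $\beta(\mc I)\le\lambda+(N+1)(\beta(\mc I_\lambda)-\lambda)^+$, and the same inequality holds for $\blin$.
\end{lemma}

Now take an ordered instance with $K$ messages. For small $\eta>0$, define
\[
w_k=\frac{\eta^{k-1}}{1+\eta+\dots+\eta^{K-1}},\qquad E_k=\{k\}\cup\{j:k\in I_j\},\qquad\epsilon_k=\frac{\eta^Kr_k}{w_k}=O(\eta).
\]
The sets $E_k$ are distinct, since $k=\min E_k$. Consider the memoryless channel that, for each $k$, erases the packet at exactly the receivers in $E_k$ with probability $\epsilon_k$, and otherwise erases it nowhere.

\begin{prop}\label{prop:index}
For this channel, $1+\eta^K\beta\le T(\eta)\le1+\eta^K(\beta+O(\eta))$. If $w/T$ is achievable by linear codes, then $T\ge1+\eta^K\blin$.
\end{prop}

\begin{IEEEproof}
For the lower bounds, take codes that achieve $R=w/T$. Let $B_k$ consist of the packets sent in the slots with erasure set $E_k$, so that $\mathbb E\ell_k=n\epsilon_k$. Let $V$ consist of $\Phi_n$ and all packets that were erased nowhere. Receiver $k$ gets exactly these packets and the blocks $B_j$ with $j\notin I_k+k$.

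Let $O_k$ be the observer that gets $B_k$. It is disjoint from $P_k$. We have
\begin{align*}
H\big(B_k\mid V,(B_j)_{j\notin I_k+k}\big)&\stackrel{(a)}\le H(B_k\mid W_k,Y_{P_k}^n,\Phi_n)+o(n)\\
&\stackrel{(b)}=n\big[h(k,P_k\cup O_k)-h(k,P_k)\big]+o(n)\\
&\stackrel{(c)}\le n\epsilon_k\gamma(k,P_k)+o(n)\stackrel{(d)}\le n\epsilon_k(1-R_k)+o(n).
\end{align*}
Here $(a)$ is Fano's inequality, $(b)$ is Lemma~\ref{lem:chain}, $(c)$ is monotonicity of $\gamma$, and $(d)$ follows from \eqref{eq:dec} with $A=\emptyset$. So Lemma~\ref{lem:store} applies with the sizes $n\epsilon_kR_k-o(n)=n\eta^Kr_k/T-o(n)$.

All messages are decodable from $(X^n,\Phi_n)$, and $\sum_kR_k=1/T$. On average, $V$ contains $n-\sum_k\mathbb E\ell_k$ packets. Hence
\[
H(B_1,\dots,B_K|V)\ge n/T-\Big(n-\sum_k\mathbb E\ell_k\Big)-o(n).
\]
Lemma~\ref{lem:store} and \eqref{eq:lip} give $\eta^K\beta/T\le1-1/T$, as claimed. For a linear code, the blocks are uniform on an affine subspace given $V$, so the same argument applies to $\blin$.

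For the upper bound, first send $nw_k$ packets for each receiver $k$, uncoded, in a total of $n$ slots. With high probability, $n\eta^Kr_k+o(n)$ packets of $W_k$ meet the erasure set $E_k$. These packets form the given index coding instance, and an index code of length $n\eta^K\beta+o(n)$ serves them.

Any other packet of $W_k$ lost by receiver $k$ met a set $E_j$ with $j\in I_k$, so $j<k$. For each such $j$ there are $nw_k\epsilon_j+o(n)\le n\eta^{K+1}r_j+o(n)$ of these packets. Multicast all of them, together with the index codeword, using an erasure code of rate $1-O(\eta)$. This takes $n\eta^K(\beta+O(\eta))$ further slots.
\end{IEEEproof}

Apply Proposition~\ref{prop:index} to $\mc I_\lambda$. The limit in Theorem~\ref{thm:index} equals $\beta(\mc I_\lambda)$, and Lemma~\ref{lem:order} gives the stated equivalence.

For the last claim, we use the result of \cite{BKL} that some index coding instance $\mc I$ has a broadcast rate strictly below the infimum of the rates of vector linear codes over all finite fields. Choose $\lambda$ strictly between these two numbers. By Lemma~\ref{lem:order}, $\beta(\mc I_\lambda)\le\lambda$ and $\blin(\mc I_\lambda)\ge\lambda+\kappa$, where $\kappa>0$ does not depend on $q$. For small $\eta$, Proposition~\ref{prop:index} then separates $\Cap$ from the closure of the rates achievable by linear codes. This proves Theorem~\ref{thm:index}.

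\subsection{Hidden States}
The capacity result extends to any finite-valued stationary ergodic process $(S_t,Z_t)$ that is independent of the messages. Here $S_t$ is whatever the transmitter observes besides $Z_t$, and it is constant if the channel state is hidden. Let $\Cout_d$ be the region \eqref{eq:mono}--\eqref{eq:lp} in which $s$ ranges over the values of the last $d$ pairs $(S,Z)$. For two chains, $\Cap$ is the closure of $\bigcup_d\Cout_d$.

Each $\Cout_d$ is achievable by the scheme of Section~\ref{sec:ach}, since Appendix~\ref{app:drain} uses only the ergodic theorem. For the converse, martingale convergence gives numbers $\delta_d\to0$ with the following property. For $t>d$, the laws of $Z_t$ given $\Phi_{t-1}$ and given the last $d$ pairs are within $\delta_d$ in expected total variation. By \eqref{eq:chain} below, Lemma~\ref{lem:chain} then holds for the observers $P_A$ up to an error of $n\delta_d+O(d)$. Thus $R\in\Cap$ implies $((R_k-2\delta_d)^+)_k\in\Cout_d$.

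\section{Conclusion}
We determined the capacity region of the BPEC with feedback and memory for any number of receivers that form two degraded chains. We also showed that these are exactly the degradedness orders for which the two-receiver formula always extends. For general channels, the formula holds up to $K=2$ with memory and up to $K=3$ without memory, and no further. The problem for arbitrary $K$ contains index coding and requires nonlinear codes. We have not determined the exact region for three general receivers with memory or for four without memory. Proposition~\ref{prop:outer} gives an improved outer bound in both cases, and we do not know whether it is tight.

\appendices

\section{Proof of Lemma \ref{lem:chain}}
\label{app:chain}
Fix a history. The messages are still independent and uniform, and $X_t$ and $Y_P^{t-1}$ are functions of them that depend only on $\Phi_{t-1}$. Hence the entropy of $X_t$ given $(W_A,Y_P^{t-1})$, for this history, is a function $\xi_t(\Phi_{t-1})\in[0,1]$. Slot $t$ contributes $\xi_t$ to the chain rule if $(S_{t-1},Z_t)\in P$, and zero otherwise. Averaging over histories gives
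\begin{align}
H(Y_P^n|W_A,\Phi_n)=\sum_{t=1}^n\mathbb E\Big[\Pr[(S_{t-1},Z_t)\in P\mid\Phi_{t-1}]\;\xi_t(\Phi_{t-1})\Big]. \label{eq:chain}
\end{align}
The conditional probability equals $p_{S_{t-1}}(P)$. Splitting the expectation according to $S_{t-1}$, which has law $\pi$, proves the lemma.

\section{Proof of Proposition \ref{prop:drain}}
\label{app:drain}
Fix $k=a_i$. By \eqref{eq:open} and the ergodic theorem, the following holds with probability tending to one. For all $j$ and all $0\le u\le t\le n$, at least $R_k(t-u)-\delta n$ slots in $(u,t]$ are open for $(a_i,j)$. Assume this event.

Let $\nu$ be the number of tokens of $a_i$, and let $\nu_j(t)$ be the number in queues $0,\dots,j$ after slot $t$. Tokens never move up, so $\nu_j$ is nondecreasing. We show by downward induction on $j$ that
\begin{align}
\nu_j(t)\ge\min\{\nu,\ R_kt-(m'+1-j)(\delta n+1)\}. \label{eq:ind}
\end{align}
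This is clear for $j=m'+1$. For $j\le m'$, let $u\le t$ be the last slot at whose start queue $j+1$ is empty. If there is no such slot, (P) gives $\nu_j(t)\ge R_kt-\delta n$. Otherwise $\nu_j(u-1)=\nu_{j+1}(u-1)$, and by (P) every open slot in $(u,t]$ increases $\nu_j$. Thus
\[
\nu_j(t)\ge\nu_{j+1}(u-1)+\big(R_k(t-u)-\delta n\big)^+ .
\]
The induction hypothesis and $R_k\le1$ now give \eqref{eq:ind}.

Since $m'+1\le K$, taking $j=0$ and $t=n$ shows that $\nu_0(n)=\nu$ for large $n$. The same argument applies to the receivers $b_j$.

\section{Proof of Lemma \ref{lem:store}}
\label{app:store}
Take $t$ independent copies of all variables, and concatenate the copies of each $B_k$ into a block $b_k$. Write $H_0=H(B_1,\dots,B_N|V)$, and let $e_{k,I}$ be the conditional entropy in the hypothesis. By the law of large numbers, there is a value $v$ of $V^t$ for which the blocks have lengths $n_k=t\,\mathbb E\ell_k+o(t)$, and for which the set $\mc T$ of all $b$ satisfying
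\[
\Pr[b\mid v]\le q^{-tH_0+o(t)},\qquad\Pr[b_k\mid v,(b_j)_{j\notin I+k}]\ge q^{-te_{k,I}-o(t)}\quad\text{for all demands }(k,I)
\]
has conditional probability at least $1/2$. Then $|\mc T|\ge q^{tH_0-o(t)}$. For each demand $(k,I)$, the blocks outside $I+k$ leave a list of at most $q^{te_{k,I}+o(t)}$ candidates for $b_k$ within $\mc T$.

Fix $\delta>0$ and put $m_k=\lfloor t(r_k-\delta)^+\rfloor$. Choose a uniformly random surjective linear map $\varphi_k:\mathbb F_q^{n_k}\to\mathbb F_q^{n_k-m_k}$ for each $k$. Two distinct vectors collide with probability at most $q^{m_k-n_k}$, and never if $m_k=0$. Call $b\in\mc T$ \emph{good} if, for each demand $(k,I)$, no other candidate in its list collides with $b_k$. By the hypothesis on $r_k$, a given $b$ fails to be good with probability at most $q^{-\delta t+o(t)}$. So for some choice of the maps, at least half of $\mc T$ is good.

Let $\mc D$ be a largest set of good points that share the values of all $\varphi_k(b_k)$. It lies in a product of cosets of the kernels, which we identify blockwise with $G=\prod_k\mathbb F_q^{m_k}$. We have
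\[
\frac{|G|}{|\mc D|}\le\frac{2q^{\sum_kn_k}}{|\mc T|}.
\]
Within $\mc D$, and hence within every translate of $\mc D$, the blocks outside $I+k$ determine block $k$ for every demand $(k,I)$. A union bound shows that $O(t)|G|/|\mc D|$ random translates cover $G$ with positive probability. Broadcasting the index of a translate that contains the message vector is therefore a zero-error index code for the lengths $m_k$. Its length is at most $t(\sum_k\mathbb E\ell_k-H_0)+o(t)$. Letting $\delta\to0$ and using \eqref{eq:lip} proves the first claim.

In the affine case, the probabilities that define $\mc T$ are constant on the support, so $\mc T$ is the whole affine subspace. The lists for a given demand are cosets of one subspace, so all points are good as soon as one is. Then $\mc D$ is an affine subspace. Its translates partition $G$, and the index of the translate can be taken to be a linear function of the messages.

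\section{Proof of Lemma \ref{lem:order}}
\label{app:order}
Write $M_k$, $M_{d'}$ and $M_{d''}$ for the messages of $\mc I_\lambda$, and fix $\delta>0$.

Suppose that $\beta(\mc I)\le\lambda$, and let $f$ be a code for $\mc I$ of length $\ell(\lambda+\delta)$. Let $\tilde M_k$ be the sum of $M_k$ and all $M_{d'}$ for which $d$ demands $k$. Broadcast
\[
f(\tilde M_1,\dots,\tilde M_N)+\sum_d\psi_d(M_{d''}),
\]
where the $\psi_d$ are independent, uniformly random functions into $\mathbb F_q^{\ell(\lambda+\delta)}$. The receivers of $k$ and $d'$ can subtract the sum. They recover $\tilde M_k$ with a decoder of $f$ and then obtain their own message by subtraction. For the receiver of $d''$, where $d=(k,I)$, the only unknown argument of $f$ is $\tilde M_k$. It therefore faces at most $q^{\ell r_k}q^{\ell(\lambda-r_k)}$ candidates and errs with probability at most $q^{-\ell\delta}$. Hence $\beta(\mc I_\lambda)\le\lambda$.

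Conversely, let $X$ be the codeword of a code for $\mc I_\lambda$ of length $\ell(\lambda+\delta)$. We suppress terms that vanish as $\ell\to\infty$. For a set $A$ of messages, put $\rho(A)=H(X|M_{A^c})/\ell$. Since the messages are independent, $\rho$ is nondecreasing and submodular. Also $\rho(\emptyset)=0$ and $\rho\le\lambda+\delta$. For each demand $d=(k,I)$ of $\mc I$, Fano's inequality at the receivers of $k$, $d'$ and $d''$ gives
\[
\rho(k)=r_k,\qquad\rho(I+d')=\rho(I)+r_k,\qquad\rho(\{k,d'\})\le\lambda+\delta-(\lambda-r_k)=r_k+\delta .
\]
By submodularity and monotonicity,
\[
\rho(I+k)\ge\rho(I\cup\{k,d'\})-\big[\rho(\{k,d'\})-\rho(k)\big]\ge\rho(I)+r_k-\delta .
\]
Equivalently, $H(M_k|X,M_{(I+k)^c})\le\ell\delta$.

Apply Lemma~\ref{lem:store} to the demands of $\mc I$, with $B_k=M_k$ and with $V$ consisting of $X$ and all messages $M_{d'}$, $M_{d''}$. We have $H(B_1,\dots,B_N|V)\ge\ell\sum_kr_k-\ell(\lambda+\delta)$. So the sizes $(r_k-\delta)^+$ have broadcast rate at most $\lambda+\delta$, and \eqref{eq:lip} gives $\beta(\mc I)\le\lambda+(N+1)\delta$. This holds for every $\delta>(\beta(\mc I_\lambda)-\lambda)^+$. If $X$ is linear, the affine case of Lemma~\ref{lem:store} gives the same conclusion for $\blin$.

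\begin{thebibliography}{99}

\bibitem{ElGamal} A. El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{GT} L. Georgiadis and L. Tassiulas, ``Broadcast erasure channel with feedback -- capacity and algorithms,'' in \emph{Proc. NetCod}, 2009.

\bibitem{Wang} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. See also arXiv:1010.2436.

\bibitem{GGT} M. Gatzianas, L. Georgiadis, and L. Tassiulas, ``Multiuser broadcast erasure channel with feedback -- capacity and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1009.1254.

\bibitem{ChangWang} C.-H. Chang and C.-C. Wang, ``A new capacity-approaching scheme for general 1-to-$K$ broadcast packet erasure channels with ACK/NACK,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

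\bibitem{HRS} M. Heindlmaier, N. Reyhanian, and S. Saeedi Bidokhti, ``On capacity regions of two-receiver broadcast packet erasure channels with feedback and memory,'' in \emph{Proc. Allerton Conf.}, 2014. arXiv:1410.0380.

\bibitem{KuoWang} W.-C. Kuo and C.-C. Wang, ``Robust and optimal opportunistic scheduling for downlink 2-flow inter-session network coding with varying channel quality,'' in \emph{Proc. IEEE INFOCOM}, 2014.

\bibitem{WangHan} C.-C. Wang and J. Han, ``The capacity region of two-receiver multiple-input broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{HS} M. Heindlmaier and S. Saeedi Bidokhti, ``Capacity regions of two-receiver broadcast erasure channels with feedback and memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. arXiv:1612.01487.

\bibitem{Dana} A. F. Dana and B. Hassibi, ``The capacity region of multiple input erasure broadcast channels,'' in \emph{Proc. IEEE ISIT}, 2005.

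\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.

\bibitem{Alon} N. Alon, A. Hassidim, E. Lubetzky, U. Stav, and A. Weinstein, ``Broadcasting with side information,'' in \emph{Proc. IEEE FOCS}, 2008. arXiv:0806.3246.

\bibitem{Mazumdar} A. Mazumdar, ``Storage capacity of repairable networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015. arXiv:1408.4862.

\bibitem{MCJ} H. Maleki, V. R. Cadambe, and S. A. Jafar, ``Index coding -- an interference alignment perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1205.1483.

\bibitem{PG} A. Papadopoulos and L. Georgiadis, ``Multiuser broadcast erasure channel with feedback and side information, and related index coding results,'' arXiv:1311.7245.

\end{thebibliography}

\end{document}
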